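\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RP}{\mathbb{R}P^\infty}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bo}{\mathrm{bo}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
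\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A Snaith Theorem for Topological Modular Forms]{The $K(2)$-Local Structure of $B\mathrm{String}(7)$:\\ A Snaith Theorem for Topological Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Complex and symplectic $K$-theory, the targets of the spin$^c$ and spin$^h$ index maps, are $K(1)$-local stable summands of $B\Spin(2)$ and $B\Spin(3)$. We prove the analogous statement for topological modular forms at the prime $2$. After $K(2)$-localization, the suspension spectrum of $B\String(7)$ is the wedge of that of $B\Spin(7)\langle p_1\rangle$ with $\TMF\wedge(\bo_1\vee S^8\vee S^{24})$, and the Euler class of the spinor bundle is the projection onto the summand $\Sigma^8\TMF$. From this we obtain a complete $K(2)$-local decomposition of the string analogue of the spin$^h$ bordism spectrum, and a $K(2)$-local section of the string orientation that is compatible with all degree four twists.
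\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Spin$^c$ and spin$^h$ structures are spin structures twisted by an oriented vector bundle of rank $2$ or $3$. At the prime $2$ the corresponding bordism spectra are wedges of connective $K$-theory spectra and Eilenberg--MacLane spectra, beginning with $\mathrm{ku}$ and $\mathrm{ksp}$ respectively. This is due to Anderson, Brown, and Peterson \cite{ABP} for spin$^c$, and to Mills \cite{Mills} and Buchanan and McKean \cite{BM} for spin$^h$. The two forms of $K$-theory are already present in the twisting groups: $K(1)$-locally at $2$, the mapping cones of $B\Spin(2)\to BSO(2)$ and $B\Spin(3)\to BSO(3)$ are $\Sigma \mathrm{KU}$ and $\Sigma \mathrm{KSp}$. The first of these facts is a form of Snaith's theorem $\Sigma^\infty_+\CP[\beta^{-1}]\simeq \mathrm{KU}$ \cite{Snaith}. We mention them only as motivation.

One would like to have all of this one chromatic level higher, with string structures and topological modular forms. On the bordism side, it is an old conjecture that the string orientation $\sigma\colon\MString\to\tmf$ of \cite{AHR} has a section; see \cite{Dev}. Working $K(2)$-locally at $2$, Laures and Schuster \cite{LS} split $\MString$ into Morava $E$-theories after smashing with a spectrum related to $\Omega SU(4)$, and Tokic \cite{Tokic} did so after smashing with a finite Galois extension of the sphere.

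On the side of Snaith's theorem, Westerland \cite{Wes} showed that $K(\Z,3)$ produces the extension of the $K(2)$-local sphere that corresponds to the determinant; see \cite{CSY} for a treatment at all primes. Chatham, Hahn, and Yuan \cite{CHY} used $BU\langle 6\rangle$ instead, and $K(2)$-locally they obtain an infinite wedge of Johnson--Wilson theories. Neither construction yields $\TMF$. The Bousfield--Kuhn functor \cite{Kuhn} does split $\TMF$ off a $K(2)$-local suspension spectrum, but the space in question is $\Omega^\infty\TMF$.

We show that $\TMF$ comes from a compact Lie group of rank three. Let $B\String(7)$ and $B\Spin(7)\langle p_1\rangle$ be the homotopy fibers of $\frac{p_1}{2}$ and $p_1\colon B\Spin(7)\to K(\Z,4)$. The spinor bundle $\Delta$ has rank $8$ and is a string bundle over $B\String(7)$, so it has an Euler class $e(\Delta)\in\TMF^8(B\String(7))$. Let $\bo_1=S^0\cup e^4\cup e^6\cup e^7$ be the $7$-skeleton of $\mathrm{ko}$. \emph{From now on all spectra and smash products are $K(2)$-localized at the prime $2$}, except where we speak of ordinary cohomology or skeleta. Our main result is

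\begin{theorem}\label{thm:main}
There is an equivalence
\[
\Sigma^\infty_+B\String(7)\;\simeq\;\Sigma^\infty_+B\Spin(7)\langle p_1\rangle\;\vee\;\TMF\wedge(\bo_1\vee S^8\vee S^{24}).
\]
Its first component is the natural map, and its components in $\Sigma^8\TMF$ and $\Sigma^{24}\TMF$ are $e(\Delta)$ and $e(\Delta)^3$. In particular $e(\Delta)\colon\Sigma^\infty_+B\String(7)\to\Sigma^8\TMF$ has a section.
\end{theorem}

Thus the mapping cone of $B\String(7)\to B\Spin(7)\langle p_1\rangle$, a space defined without reference to elliptic curves or formal groups, is $K(2)$-locally $\TMF$ smashed with a complex of six cells.

The theorem determines a string counterpart of $\mathrm{MSpin}^h$. Let $\MString^7$ be the bordism spectrum of spin manifolds $M$ equipped with a spin vector bundle $W$ of rank $7$ and a homotopy between $\frac{p_1}{2}(TM)$ and $\frac{p_1}{2}(W)$. Write $V$ for the universal virtual bundle of rank $0$ over $B\Spin$.

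\begin{theorem}\label{thm:bordism}
There is an equivalence
\[
\MString^7\;\simeq\;\bigl(\TMF\wedge(\bo_1\vee S^8)\wedge B\Spin_+\bigr)\;\vee\;\bigl(\Sigma^{24}\TMF\wedge B\Spin^{-2V}\bigr).
\]
\end{theorem}

Since Euler classes factor through $\MString$, we also obtain the $K(2)$-local case of the splitting conjecture, with no auxiliary smash factor and in twisted form.

\begin{corollary}\label{cor:section}
The map $\sigma\colon\MString\to\TMF$ has a section. More generally, the twisted string orientation of \cite{ABG} has a section as a map of local systems of $K(2)$-local spectra on $K(\Z,4)$.
\end{corollary}

Our arguments are specific to the $K(2)$-local category at $2$, and they do not settle the conjecture for the connective spectra.

The idea of the proof is as follows. The Morava $K$-theory of $B\String(6)$ is the ring of formal functions on a four-dimensional space of elliptic functions, and isogenies act on this space by norms. The Morava stabilizer group also has dimension four. An explicit computation with one isogeny of degree $3$ shows that the relevant part of the Morava $K$-theory of $B\String(7)$ is a free module of rank $8$ over the Iwasawa algebra of an open subgroup, and that Euler classes supply a basis.

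Section \ref{sec:prelims} fixes notation and constructs the map that will be the equivalence of Theorem \ref{thm:main}. Section \ref{sec:structure} describes the Morava $K$-theory of $B\String(6)$ and $B\String(7)$. Section \ref{sec:leading} contains the computation and the proof of Theorem \ref{thm:main}. The results on bordism are deduced in section \ref{sec:more}.

\section{Preliminaries} \label{sec:prelims}

\subsection{The supersingular curve} \label{subsec:curve}

Let $\F=\F_4=\{0,1,\omega,\omega^2\}$, and let $C$ be the elliptic curve $y^2+y=x^3$ over $\F$, with origin $O$ and local coordinate $z=x/y$. We have
\begin{equation}\label{eq:expansions}
1/y=z^3+z^6+\cdots,\qquad x=z^{-2}(1+z^3+\cdots),\qquad y=z^{-3}(1+z^3+\cdots).
\end{equation}
Put $P_0=(0,0)$. The function $y$ has divisor $3[P_0]-3[O]$.

The ring $\End(C)$ is the order of Hurwitz quaternions, and the degree is the quaternion norm. We choose the identification so that $\varrho(x,y)=(\omega x,y)$ is $(-1+i+j+k)/2$. The group $G_{24}=\Aut(C)$ has order $24$. For each $r\in\F^\times$ it contains
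\[
u_r(x,y)=(x+r,\;y+r^2x+\omega),
\]
and these three elements are $i,j,k$ up to signs and order. We also use the isogeny
\[
\phi(x,y)=(x+x^{-2},\;y+x^{-3}+\omega)
\]
of degree $3$, whose kernel is generated by $P_0$. It commutes with $\varrho$, so it is an element of norm $3$ in $\Z[\varrho]$. It preserves $dx$, so $\phi=\pm(1+2\varrho)=\pm(i+j+k)$.

The formal group $\widehat C$ has height $2$ and endomorphism ring $\cO=\End(C)\otimes\Z_2$. Let $\varpi$ be a uniformizer, so that $\varpi^2\cO=2\cO$. The Morava stabilizer group is $\bS=\cO^\times$, and the degree extends to $\det\colon\bS\to\Z_2^\times$. Put $U_n=1+\varpi^n\cO$ and $U=U_3$. This level of the filtration is also the one that occurs in \cite{Tokic}. Define
\[
g_r=\phi^{-1}u_r\phi u_r^{-1},\qquad h_1=g_1,\quad h_2=g_\omega,\quad h_3=g_1g_\omega g_{\omega^2},\quad h_4=1+4\varrho .
\]

\begin{lemma}\label{lem:basis}
The elements $g_r$ and $h_1,\dots,h_4$ lie in $U$. For any fixed order of the factors, the monomials $\prod_i(h_i-1)^{n_i}$ with $n_i\geq0$ form a topological basis of $\F[[U]]$.
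\end{lemma}
\begin{proof}
We may take $\phi=i+j+k$. Then $i\phi i^{-1}=2i-\phi$, and
\[
\phi^{-1}i\phi i^{-1}=(-1-2j+2k)/3\equiv 5+2(j-k)\pmod 8 .
\]
The other two $g_r$ are obtained by permuting $i,j,k$ cyclically. The elements $j-k$, $k-i$, $i-j$ have norm $2$ and sum $0$. Hence $h_1,h_2$ form an $\F_2$-basis of $U_3/U_4$, and $h_3\equiv5 \pmod{\varpi^5}$. It follows that $h_3,h_4$ form a basis of $U_4/U_5$.

For $n\geq3$ squaring is an isomorphism $U_n/U_{n+1}\to U_{n+2}/U_{n+3}$, and $U_n/U_{n+1}$ is central in $U/U_{n+1}$. By successive approximation, $(m_i)\mapsto\prod_i h_i^{m_i}$ is a homeomorphism $\Z_2^4\to U$, which gives the last claim.
\end{proof}

Let $E$ be the Lubin--Tate theory of $\widehat C$ and let $K=E/(2,u_1)$, where in this formula $u_1$ is the deformation parameter. The spectrum $K$ is a wedge of even suspensions of $K(2)$, so $K^*$ detects equivalences. If $K^*Y$ is even, then $E^*Y$ is even and $K^0Y$ is its reduction in degree $0$ \cite[Proposition 8.4]{HS}. In that case $\bS$ acts continuously on the profinite vector space $K^0Y$. We write $g^*$ for the operation that acts on $K^0\CP=\F[[z]]$ by pullback along $g$, so that $(gh)^*=h^*g^*$. We identify all even degrees by means of a periodicity class, which is fixed by $U_1$ in $K_*$.

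Recall that $\TMF=E^{h(G_{24}\rtimes\mathrm{Gal})}$ in the $K(2)$-local category \cite{Behrens}. By \cite{DH} and \cite[Proposition 2.6]{GHMR}, $K^*\TMF$ is even and $K^0\TMF$ is the space of $\F$-valued measures on the cosets of $G_{24}$ in $\bS$. The point mass at the trivial coset is the class $\iota$ of the ring map $\TMF\to E$.

\begin{lemma}\label{lem:tmfmodule}
Let $K^*Y$ be even, with $K^0Y$ having a finite basis $\{w_i\}$. Then $K^*(\TMF\wedge Y)$ is even, and $K^0(\TMF\wedge Y)$ is a free $\F[[U]]$-module on the elements $\iota\otimes w_i$ and $\phi^*(\iota\otimes w_i)$.
\end{lemma}
\begin{proof}
The normal subgroup $U$ has index $48$ in $\bS$ and meets $G_{24}$ trivially, so it acts freely on the cosets of $G_{24}$ with two orbits. These are represented by $1$ and $\phi$, because $\det(G_{24}U)\subset1+4\Z_2$ and $\det\phi=3$. Now apply the K\"unneth theorem.
\end{proof}

\subsection{String groups and Euler classes} \label{subsec:euler}

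Write $\lambda=\frac{p_1}{2}$ for the spin characteristic class. The restriction of $\Delta$ to $\Spin(6)=SU(4)$ underlies the standard complex representation $W$. The class $\lambda(\Delta)$ generates $H^4(B\Spin(7);\Z)$ and restricts to $-c_2(W)$. It equals $\lambda$ of the vector representation, as one sees by restricting to $G_2$. For $k=6,7$ let $X_k=B\String(k)$ and $X_k'$ be the fibers of $\lambda(\Delta)$ and $2\lambda(\Delta)$ on $B\Spin(k)$, and let $T_k$ be the fiber of $\Sigma^\infty_+X_k\to\Sigma^\infty_+X_k'$.

\begin{lemma}\label{lem:summand}
The map $T_k\to\Sigma^\infty_+X_k$ is the inclusion of a wedge summand, and $T_6\to T_7$ is a retract of $\Sigma^\infty_+X_6\to\Sigma^\infty_+X_7$.
\end{lemma}
\begin{proof}
The space $X_k'$ is the homotopy quotient of $X_k$ by $K(\Z/2,2)$, the fiber of multiplication by $2$ on $K(\Z,3)$. By \cite{CSY}, the $K(2)$-local commutative ring $\Sigma^\infty_+K(\Z/2,2)$ is a product of two rings, and the augmentation is one of the projections. So the homotopy quotient splits off naturally from every module over this ring.
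\end{proof}

Next we define a small auxiliary spectrum. The spectrum $\Sigma^\infty_+\RP$ is dualizable \cite[Corollary 8.7]{HS}, and its dual $D$ has $K_0D=K^0\RP=\F[z]/z^4$ and $K_1D=0$. The collapse map and the transfer define two maps $S\to D$. In $K$-homology they give $1$ and the reduction of $[2](z)/z$, which is a nonzero multiple of $z^3$. Let $N$ be the cofiber of $S\vee S\to D$. Then $K^*N$ is even, and $K^0N$ has a basis consisting of the functionals that extract the coefficients of $z$ and $z^2$.

Let $L$ be the real line bundle over $\RP$, and put $\xi=\Delta\otimes L-\Delta$ on $B\Spin(7)\times\RP$. Over $\RP$ it underlies $4(L\otimes\mathbb C-1)$, which has $c_1=c_2=0$ and therefore a unique $U\langle6\rangle$-structure. Since $B\Spin(7)$ is $3$-connected and $\xi$ vanishes on it, the resulting string structure extends uniquely over the product. For the same reason, its restriction to $BSU(4)\times\RP$ comes from a $U\langle 6\rangle$-structure on $W\otimes L-W$.

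We recall twisted $\TMF$ from \cite{ABG}. For a point $\tau\in K(\Z,4)$, let $\MString_\tau$ be the Thom spectrum of the fiber of $\lambda\colon B\Spin\to K(\Z,4)$ over $\tau$. It is an invertible $\MString$-module, and the twisted string orientation is the map
\[
\MString_\tau\longrightarrow\TMF_\tau\coloneqq\TMF\wedge_{\MString}\MString_\tau .
\]
A spin bundle $\gamma$ of rank $n$ over $Y$, together with a homotopy from $\lambda(\gamma)$ to the constant map at $\tau$, has an Euler class
\begin{equation}\label{eq:euler}
e(\gamma)\colon\Sigma^\infty_+Y\longrightarrow Y^\gamma\longrightarrow\Sigma^n\MString_\tau\longrightarrow\Sigma^n\TMF_\tau .
\end{equation}

Let $X(\tau)$ be the fiber of $\lambda(\Delta)\colon B\Spin(7)\to K(\Z,4)$ over $\tau$, and $X'(\tau)$ the fiber of $2\lambda(\Delta)$ over $2\tau$. The Euler class of $\Delta\otimes L=\Delta+\xi$ over $X(\tau)\times\RP$ is adjoint to a map $\Sigma^\infty_+X(\tau)\to\Sigma^8\TMF_\tau\wedge D$, which we compose with $D\to N$. Together with the natural map, $e(\Delta)$, and $e(3\Delta)$, this gives a map of local systems on $K(\Z,4)$,
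\begin{equation}\label{eq:Psi}
\Psi_\tau\colon\Sigma^\infty_+X(\tau)\to\Sigma^\infty_+X'(\tau)\vee\Sigma^8\TMF_\tau\vee(\Sigma^8\TMF_\tau\wedge N)\vee\Sigma^{24}\TMF_{3\tau}.
\end{equation}
We will prove that it is an equivalence. As $K(\Z,4)$ is connected we may take $\tau=0$, and then it suffices to treat the restriction of the last three components to $T_7$,
\[
\psi\colon T_7\longrightarrow\TMF\wedge(S^8\vee\Sigma^8N\vee S^{24}).
\]

\section{Structure Results on $B\String(6)$ and $B\String(7)$} \label{sec:structure}

We begin with $B\Spin(6)=BSU(4)$. The ring $K^0BSU(n)$ classifies effective divisors of degree $n$ on $\widehat C$ whose points have sum zero \cite{Strickland,AHS}. By Abel's theorem such a divisor is $n[O]+\operatorname{div}f$ for a function $f$ with a pole of order at most $n$ at $O$ and no other poles. The function $f$ is a nonzero constant modulo the maximal ideal, and it is unique once we require $f(P_0)=1$. For $n=4$ this says that
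\[
A\coloneqq K^0BSU(4)=\F[[a,b,c]],\qquad\text{with universal function } f=1+ax+by+cx^2 .
\]
Let $\m$ be the maximal ideal of $A$.

To pass to $X_6$ we use the work of Ando, Hopkins, and Strickland \cite{AHS}. Call a class in $K^0BU\langle6\rangle$, possibly with coefficients extended to $\overline\F$, \emph{multiplicative} if it is a ring homomorphism on $K_0BU\langle6\rangle$. By \cite{AHS}, a multiplicative class is determined by its restriction along $\prod_{i=1}^3(1-L_i)\colon(\CP)^3\to BU\langle6\rangle$. We call this restriction, a function on $\widehat C^3$, its \emph{cubical function}.

For $p=(p_1,p_2,p_3)\in C^3$ and $I\subset\{1,2,3\}$ put $p_I=\sum_{i\in I}p_i$. By the theorem of the cube there is a rational function $\theta(P;p)$ on $C\times C^3$ with divisor $\sum_I(-1)^{|I|}\{P=p_I\}$. Its restriction to $p=0$ is a unit on $C\setminus O$, hence a constant, which we take to be $1$. For $P\neq O$ the function $\theta_P=\theta(P;-)$ is characterized by having value $1$ at the origin and divisor
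\[
D_P=\sum_{I\neq\emptyset}(-1)^{|I|}\{p_I=P\}.
\]

Let $\zeta=z+\cdots$ be the coordinate on $\widehat C$ with $\zeta^3=1/y$. Over $BU\langle6\rangle$ we have the Thom class given by $\sigma$ and the Thom class given by $\zeta$. Their ratio is a multiplicative class, which we call $t$. We also write $t$ for $t(W)\in K^0X_6$, and we put $v=t^2-1$.

\begin{lemma}\label{lem:t}
The cubical function of $t$ is $\theta_{P_0}$. The spaces $X_6$ and $X_6'$ have even $K$-cohomology, and $K^0X_6'\to K^0X_6$ is the inclusion $A[[v]]\subset A[[t-1]]$. Consequently $K^*T_6$ is even and $K^0T_6\cong tA[[v]]$.
\end{lemma}
\begin{proof}
On $MU\langle6\rangle$ the orientation $\sigma$ is the one constructed in \cite{AHS} from the theorem of the cube. Its Thom class for $\prod(1-L_i)$ is thus the expansion of a rational function with divisor $D_O$. The Thom class given by $\zeta$ is $\prod_{I\neq\emptyset}\zeta(p_I)^{(-1)^{|I|}}$, whose cube is a rational function with divisor $3D_O-3D_{P_0}$. So the cubical function of $t^3$ has divisor $3D_{P_0}$ and equals $\theta_{P_0}^3$. Cube roots with constant term $1$ are unique, which proves the first claim.

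Next we show that $t-1$ restricts to a power series generator on the fiber $K(\Z,3)$ of $BU\langle6\rangle\to BSU$. (This reflects the nondegeneracy of the Weil pairing; compare \cite{AS}.) Comparing divisors gives
\[
\theta_{P_0}(p,-p,p')=1+x(P_0-p')/x(p).
\]
Since $x$ has a simple zero at $P_0$, the leading term of the fraction is a nonzero multiple of $z(p)^2z(p')$. Hence $t-1$ is detected in the Atiyah--Hirzebruch spectral sequence by a nonzero element of $H^6(BU\langle6\rangle;\F)$. This group injects into $H^6(K(\Z,3);\F)$ by the Serre spectral sequence, because $c_3=\Sq^2c_2$ vanishes on $BU\langle6\rangle$. The first Atiyah--Hirzebruch differential for $K$ is $d_7$, so $t-1$ has filtration exactly $6$ on $K(\Z,3)$. Now $K^*K(\Z,3)$ is even with $K^0K(\Z,3)=\F[[s]]$ by \cite{RW} and \cite[Appendix]{JW}. The class $s$ has filtration at least $4$, so the ideal $(s^2)$ has filtration at least $8$. Thus $t-1$ is a generator.

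The Serre spectral sequence of $X_6\to BSU(4)$ is concentrated in even degrees, and it now gives $K^0X_6=A[[t-1]]$. The class $t^2=t(2W)$ is defined on $X_6'$. On fibers $X_6\to X_6'$ is multiplication by $2$ on $K(\Z,3)$, which induces the injection $t\mapsto t^2$. So $t(2W)-1$ restricts to a generator on the fiber of $X_6'$, and $K^0X_6'=A[[v]]$. Finally $A[[t-1]]=A[[v]]\oplus tA[[v]]$.
\end{proof}

The ring $K^0X_6$ is therefore the completion, at the constant function $1$, of the ring of polynomials on the vector space with basis $1,x,y,x^2$. Its universal function is $tf$. For an isogeny $g\colon C\to C$ of odd degree, define the norm of a function $F$ by $(\Nm_gF)(P)=\prod_{gQ=P}F(Q)$.

\begin{proposition}\label{prop:norm}
If $g\in\End(C)$ has odd degree, then applying $g^*$ to the four coefficients of $tf$ gives the coefficients of $\Nm_g(tf)$. For every $g\in\bS$ we have $g^*t\in t^{\det g}(1+\m)$.
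\end{proposition}
\begin{proof}
The operation $g^*$ replaces the universal divisor by its image under $g$. So it replaces $f$ by $\Nm_gf/(\Nm_gf)(P_0)$, and it remains to show that
\begin{equation}\label{eq:gt}
g^*t=t^{\deg g}\prod_{gP=P_0}f(P).
\end{equation}

For $P\neq O$, evaluating the normalized function of an $SU(n)$-bundle at $P$ defines a characteristic class $\epsilon_P$. It takes sums to products and trivial bundles to $1$, so it gives a multiplicative class. The virtual bundle $\prod(1-L_i)$ has divisor $\sum_I(-1)^{|I|}[p_I]$, so the cubical function of $\epsilon_P$ is $\theta_P/\theta_{P_0}$. The cubical function of $g^*t$ is $\theta_{P_0}(gp)$. Since $g$ is \'etale, this has the same divisor as $\prod_{gP=P_0}\theta_P(p)$, and so the two are equal. Hence $g^*t=t^{\deg g}\prod_{gP=P_0}\epsilon_P$ on $BU\langle6\rangle$, which restricts to \eqref{eq:gt}. The last claim follows because isogenies of odd degree are dense in $\bS$.
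\end{proof}

In particular $tA[[v]]$ is stable under $\bS$, and the isomorphism $K^0T_6\cong tA[[v]]$ is equivariant. Let $\cM\subset tA[[v]]$ be the subspace fixed by the central element $-1\in\bS$.

\begin{lemma}\label{lem:invariants}
A topological basis of $\cM$ is given by the monomials
\[
(ta)^i(tb)^j(tc)^k\bigl(v+t^2b\bigr)^l,\qquad i+j+k\text{ odd}.
\]
\end{lemma}
\begin{proof}
Negation on $C$ is $(x,y)\mapsto(x,y+1)$. By Proposition \ref{prop:norm} it fixes $ta,tb,tc$ and sends $t$ to $t+tb$. The fixed subring of $\F[[ta,tb,tc,t-1]]$ is then the power series ring on $ta,tb,tc$ and $t(t+tb)-1=v+t^2b$. A monomial in these four elements lies in $A[[v]]$ or in $tA[[v]]$ according to the parity of $i+j+k$.
\end{proof}

We now turn to $X_7$. For the Morava $K$-theory of the stable space $B\String$, see \cite{KL}.

\begin{proposition}\label{prop:seven}
The map $K^*T_7\to K^*T_6$ is injective, and its image in degree $0$ is contained in $\cM$.
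\end{proposition}
\begin{proof}
By Lemma \ref{lem:summand}, for injectivity it is enough to treat $K(2)^*X_7\to K(2)^*X_6$. We set $v_2=1$. Quillen \cite{Quillen} showed that $H^*(B\Spin(7);\F_2)=\F_2[w_4,w_6,w_7,w_8]$, where $w_i=w_i(\Delta)$. This ring injects into the cohomology of an elementary abelian subgroup of rank $4$. There the polynomial $\Pi(Z)=Z^8+w_4Z^4+w_6Z^2+w_7Z$ has as its roots a three-dimensional subspace of $H^1$, and $w_8$ is its value on the other elements of $H^1$.

The Milnor operation $Q_2$ is a derivation with $Q_2Z=Z^8$ on $H^1$. Applying it to $\Pi(Z)=0$ shows that
\[
w_7Z^8+(Q_2w_4)Z^4+(Q_2w_6)Z^2+(Q_2w_7)Z
\]
vanishes at all eight roots, so it equals $w_7\Pi(Z)$. It follows that
\begin{equation}\label{eq:Q2}
Q_2w_i=w_7w_i\qquad(i=4,6,7,8).
\end{equation}

The Serre spectral sequence for $K(2)^*X_7$ is multiplicative, with $E_2=B[w_7]$ where $B=\F_2[w_4,w_6,w_8]\otimes K(2)^*K(\Z,3)$. Even differentials vanish for degree reasons. On classes from the base the first differential is $d_7=Q_2$. On classes from the fiber $d_3$ and $d_5$ vanish and $d_7$ takes values in multiples of $w_7$, because the base has $H^3=H^5=0$ and $H^7=\F_2w_7$. Thus there is an operator $\partial\colon B\to B$ with
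\[
d_7(w_7^j\beta)=w_7^{j+1}(\partial+j)\beta\qquad(\beta\in B).
\]
The equation $d_7^2=0$ says that $\partial$ is idempotent. Therefore $E_8=\ker\partial\subset B$, which is even, and the spectral sequence collapses from there on. Restriction to $BSU(4)$ sends $w_4,w_6,w_7,w_8$ to $c_2,c_3,0,c_4$, so it identifies $B$ with the $E_\infty$-term for $X_6$. The map of $E_\infty$-terms is thus injective. Both spectral sequences collapse at a finite stage and so converge strongly, which proves injectivity.

Complex conjugation on $SU(4)$ is the restriction of an inner automorphism of the connected group $\Spin(7)$. As $X_k$ is the $4$-connected cover of $B\Spin(k)$, conjugation induces a self-map of $X_6$ that fixes the image of $K^0X_7$. This self-map acts as $(-1)^*$. Indeed, on $A$ it negates the universal divisor, and the multiplicative class $\gamma\mapsto t(\overline\gamma)$ has the same cubical function $\theta_{P_0}(-p)$ as $(-1)^*t$.
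\end{proof}

Finally we need the Euler classes, but only to first order.

\begin{lemma}\label{lem:euler}
In $K^0(X_6\times\RP)$ we have $e(\Delta\otimes L)=t\kappa\cdot(c+bz+az^2)$ for some unit $\kappa\in A[z]/z^4$.
\end{lemma}
\begin{proof}
The Euler class is $t(W\otimes L)$ times the Euler class of $W\otimes L$ for the complex orientation $\zeta$. The first factor is $t\cdot t(W\otimes L-W)$, and $t(W\otimes L-W)$ is a unit defined over $BSU(4)\times\RP$. Up to a unit, the second factor is the value of a defining equation of the universal divisor at the universal $2$-torsion point of $\widehat C$. One such equation is $z^4f$, which by \eqref{eq:expansions} is $c+bz+az^2$ modulo $z^4$.
\end{proof}

Setting $z=0$ gives $e(\Delta)$. The argument also shows that $c$ is a unit multiple of the top Chern class of $W$.

\section{A Leading Term Procedure} \label{sec:leading}

In this section we determine $\cM$ as an $\F[[U]]$-module. The method, which goes back to Lazard \cite{Lazard}, is to find a filtration for which the operators $h_i^*-1$ become independent polynomial variables. The one substantial computation is the following. For $r\in\F^\times$ put
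\[
q_r=r^2a^2+r(c^2+ab)+b^2 .
\]

\begin{proposition}\label{prop:commutator}
We have $g_r^*t\equiv t(1+q_r)$ modulo $t\m^3$, and
\[
g_r^*a\equiv a+r^2b^3,\qquad g_r^*b\equiv b,\qquad g_r^*c\equiv c+r^2bc^2\pmod{\m^4}.
\]
\end{proposition}
\begin{proof}
We first show that $\Nm_\phi(d+ax+by+cx^2)=n_0+n_ax+n_by+n_cx^2$, where
\begin{equation}\label{eq:normphi}
\begin{aligned}
n_0&=(d+\omega^2b)^3+a^3+c^3+(d+\omega^2b)ac, & n_b&=bd^2+b^2d+abc,\\
n_a&=ad^2+abd+ab^2+a^2c+bc^2, & n_c&=cd^2+bcd .
\end{aligned}
\end{equation}
By homogeneity we may take $d=1$. The fiber $\phi^{-1}(P_0)$ consists of the points $(r,\omega^2)$ with $r\in\F^\times$, and the product of the values of $f$ there is $n_0$. The translates of $(x,y)$ by $\pm P_0$ are $(\frac{x}{y+1},\frac1{y+1})$ and $(\frac xy,\frac{y+1}{y})$. Modulo $z^4$ the values of $f$ at these points are $\alpha=1+az+cz^2+bz^3$ and $\alpha+b$. So $(\Nm_\phi f)\circ\phi$ has the same polar part at $O$ as
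\[
(cz^{-4}+bz^{-3}+az^{-2})\bigl((1+b)+abz+(a^2+bc)z^2+b^2z^3\bigr).
\]
The polar parts of $x^2\circ\phi$, $y\circ\phi$, $x\circ\phi$ are $z^{-4},z^{-3},z^{-2}$. Reading off the coefficients of these three powers gives $n_c,n_b,n_a$.

Now write $u=u_r$, $q=q_r$, and
\[
\ell=ra+\omega b+r^2c,\qquad a'=a+r^2b .
\]
Then $\Nm_{u^{-1}}f=f\circ u=(1+\ell)+a'x+by+cx^2$, and
\begin{equation}\label{eq:ell}
\ell^2+b\ell=q+r^2bc .
\end{equation}
We compare the functions $G=(\Nm_\phi f)\circ u$ and $G'=\Nm_\phi(f\circ u)$. The coefficients of $G$ are
\[
G_0=n_0+rn_a+\omega n_b+r^2n_c,\qquad G_a=n_a+r^2n_b,\qquad G_b=n_b,\qquad G_c=n_c,
\]
evaluated at $d=1$. Those of $G'$ are obtained from \eqref{eq:normphi} by substituting $1+\ell$ for $d$ and $a'$ for $a$. Subtracting and using \eqref{eq:ell}, we find
\begin{align*}
G'_0-G_0&\equiv \ell^2+b\ell+r^2bc=q\pmod{\m^3},\\
G'_a-G_a&=a'(\ell^2+b\ell)+r^2b^3+rb^2c+r^2abc=a'q+r^2b^3,\\
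G'_b-G_b&=b(\ell^2+b\ell)+r^2b^2c=bq,\\
G'_c-G_c&=c(\ell^2+b\ell)=cq+r^2bc^2 .
\end{align*}

Since $\det g_r=1$, we have $g_r^*t=t\chi$ with $\chi\in1+\m$. The identity $\phi u^{-1}=u^{-1}\phi g_r$ and Proposition \ref{prop:norm} give $G'=\chi^3g_r^*G$. The ratios $G_a/G_0$, $G_b/G_0$, $G_c/G_0$ are coordinates on $A$ with linear parts $a',b,c$. By the four equations above, $g_r^*$ changes them by $r^2b^3$, $0$, $r^2bc^2$ modulo $\m^4$. In particular $g_r^*$ is the identity on $A/\m^3$, and the formulas for $a,b,c$ follow. The first equation then gives $\chi^3\equiv1+q$, so that $\chi\equiv1+q$, modulo $\m^3$.
\end{proof}

Filter $A[[v]]=\F[[v,a,b,c]]$ by assigning the weights
\[
\operatorname{wt}v=1,\qquad\operatorname{wt}a=\operatorname{wt}c=4,\qquad\operatorname{wt}b=5 .
\]
Elements of $\m^n$ have weight at least $4n$. We transport the filtration to $tA[[v]]$ and omit the factor $t$ from leading forms. The leading form of $v+t^2b$ is $v$, so Lemma \ref{lem:invariants} shows that $\gr\cM$ has as a basis the monomials $a^ib^jc^kv^l$ with $i+j+k$ odd. In other words,
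\begin{equation}\label{eq:gr}
\gr\cM\text{ is free over }\F[v^2,a^2,b^2,c^2]\text{ on }\{1,v\}\cdot\{a,\,b,\,c,\,abc\}.
\end{equation}

\begin{lemma}\label{lem:symbols}
On $tA[[v]]$ the operator $h_i^*-1$ raises weight by at least $\delta_i$, and the induced map of degree $\delta_i$ on the associated graded is multiplication by $\pi_i$, where
\[
\begin{array}{|c||c|c|c|c|}
\hline
i&1&2&3&4\\ \hline
\pi_i&a^2+c^2&\omega^2a^2+\omega c^2&b^2&v^2\\
\delta_i&8&8&10&2\\ \hline
\end{array}
\]
The operator $\phi^*-1$ raises weight by at least $1$ and induces $v^l\mu\mapsto(l+1)v^{l+1}\mu$ for each monomial $\mu$ in $a,b,c$.
\end{lemma}
\begin{proof}
For $h_i$ it is enough to check that $h_i^*t/t-1$ has leading form $\pi_i$, and that $h_i^*-1$ raises the weight of each of $v,a,b,c$ by more than $\delta_i$. When $g^*t=t^n\chi$ we have $g^*v=(1+v)^n\chi^2-1$.

For $g_r$, the leading form of $\chi-1$ is $r^2a^2+rc^2$ by Proposition \ref{prop:commutator}. The changes in $v,a,b,c$ have weight at least $16,15,16,13$ respectively. This deals with $h_1$ and $h_2$.

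For $h_3$ we add the formulas of Proposition \ref{prop:commutator} over $r\in\F^\times$. Since $\sum r=\sum r^2=0$ and $\sum 1=1$, we get $\chi\equiv1+b^2$ modulo $\m^3$, and $h_3^*$ is the identity on $A/\m^4$. So the change in each variable has weight at least $16$.

The isogeny $h_4$ has degree $13$, so $h_4^*t/t=(1+v)^6\chi$ is $1+v^2$ plus terms of weight at least $4$. The change in $v$ also has weight at least $4$. Moreover $h_4(z)\equiv z$ modulo $z^{16}$, so $h_4^*-1$ raises the skeletal filtration of $A$ by at least $30$, as one sees on the maximal torus. The Chern classes generate $A$ and have degree at most $8$, so the changes in $a,b,c$ lie in $\m^2$ and have weight at least $8$.

Finally, $\phi^*t/t$ is $1+v$ and $\phi^*v$ is $v+v^2$ up to terms of higher weight, and $\phi^*$ is the identity on $A/\m^2$ by \eqref{eq:normphi}.
\end{proof}

\begin{proposition}\label{prop:free}
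Let $e_a,e_b,e_c$ be elements of $\cM\cap tA$ that are congruent to $ta,tb,tc$ modulo $t\m^2$. Then $\cM$ is a free $\F[[U]]$-module on $e_a,e_b,e_c,e_c^3$ and their images under $\phi^*$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:commutator}, $(g_r^*-1)e_c\equiv t(cq_r+r^2bc^2)$ modulo $t\m^4$. Therefore
\[
\sum_{r\in\F^\times}r^{-1}(g_r^*-1)e_c\equiv t(c^3+abc)\pmod{t\m^4}.
\]
Let $e'$ be the sum of this element and $e_c^3$. Since $e_c^3\in t(1+v)(c^3+\m^4)$, the leading form of $e'$ is $abc+vc^3$, of weight $13$. As $U$ is normal in $\bS$, the eight proposed generators are related by an invertible matrix over $\F[[U]]$ to $e_a,e_b,e_c,e'$ and their images under $\phi^*-1$. By Lemma \ref{lem:symbols} these have leading forms
\[
a,\quad b,\quad c,\quad abc+c^2\cdot vc,\quad va,\quad vb,\quad vc,\quad v\,abc .
\]
By \eqref{eq:gr}, this is a basis of $\gr\cM$ over $\F[v^2,a^2,b^2,c^2]=\F[\pi_1,\pi_2,\pi_3,\pi_4]$.

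Apply the monomials $\prod_i(h_i^*-1)^{n_i}$ to the eight new elements. By Lemma \ref{lem:symbols} the leading forms of the results are an $\F$-basis of $\gr\cM$. Since $\cM$ is complete and each graded piece is finite, the results are a topological basis of $\cM$. In view of Lemma \ref{lem:basis}, this is the assertion.
\end{proof}

\begin{theorem}\label{thm:Psi}
The map $\Psi_\tau$ of \eqref{eq:Psi} is an equivalence for every $\tau$.
\end{theorem}
\begin{proof}
We must show that $\psi$ is an isomorphism in $K$-cohomology. Put $Y=S^8\vee\Sigma^8N\vee S^{24}$. By Lemma \ref{lem:tmfmodule} and Proposition \ref{prop:seven} both sides are even, and we have $\bS$-equivariant maps
\[
K^0(\TMF\wedge Y)\xrightarrow{\ \psi^*\ }K^0T_7\hookrightarrow\cM .
\]
Write $e(\Delta\otimes L)=\sum e_jz^j$ on $X_6\times\RP$. The composite sends the classes $\iota\otimes w$, for $w$ in the evident basis of $K^0Y$, to $e_0,e_1,e_2,e_0^3$. By Lemma \ref{lem:euler} the elements $e_0,e_1,e_2$ lie in $t\m$, and their linear parts are obtained from $tc,tb,ta$ by an invertible triangular matrix over $\F$. After a change of basis in $K^0Y$, the four classes thus become elements $e_c,e_b,e_a,e_c^3$ as in Proposition \ref{prop:free}. By that proposition and Lemma \ref{lem:tmfmodule}, the composite takes an $\F[[U]]$-basis to an $\F[[U]]$-basis. The second map is injective, so both maps are isomorphisms.
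\end{proof}

To complete the proof of Theorem \ref{thm:main} it remains to identify the summand involving $N$.

\begin{lemma}\label{lem:bo}
There is an equivalence of $\TMF$-modules $\TMF\wedge\bo_1\simeq\Sigma^8\TMF\wedge N$.
\end{lemma}
\begin{proof}
The maps $B\Spin(7)^{8-\Delta}\to\MSpin\to\mathrm{ko}$ are isomorphisms in mod $2$ cohomology through degree $7$. So we may regard $\bo_1$ as the $7$-skeleton of $B\Spin(7)^{8-\Delta}$, and its $6$-skeleton as that of $BSU(4)^{8-W}$. By \eqref{eq:Q2} for $i=8$, the operation $Q_2$ multiplies the Thom classes of $\Delta$ and $-\Delta$ by $w_7$. Hence $K^*\bo_1$ is even and $K^0\bo_1$ has dimension $2$.

The zero section of $\Delta\otimes L$ and the string structure on $\xi$ give a map
\[
B\Spin(7)^{8-\Delta}\wedge\RP_+\longrightarrow(B\Spin(7)\times\RP)^{8+\xi}\longrightarrow\Sigma^8\TMF .
\]
Taking the adjoint, restricting, and projecting, we obtain $\bo_1\to\Sigma^8\TMF\wedge N$. As in Lemma \ref{lem:euler}, the two basis elements of $K^0N$ pull back on $BSU(4)^{8-W}$ to the coefficients of $z$ and $z^2$ in $\kappa\cdot(c+bz+az^2)$, times the Thom class. These are linearly independent in the $K$-cohomology of the $6$-skeleton, which is $A/(c,\m^2)$. So they restrict to a basis of $K^0\bo_1$. By Lemma \ref{lem:tmfmodule}, the $\TMF$-linear extension of our map is an isomorphism in $K$-cohomology.
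\end{proof}

Theorem \ref{thm:main} is Theorem \ref{thm:Psi} for $\tau=0$ combined with Lemma \ref{lem:bo}.

\section{Further Results} \label{sec:more}

Both applications to bordism use the fact that $\Psi_\tau$ is an equivalence of local systems.

\begin{proof}[Proof of Corollary \ref{cor:section}]
By Theorem \ref{thm:Psi}, the map $e(\Delta)\colon\Sigma^\infty_+X(\tau)\to\Sigma^8\TMF_\tau$ is the projection onto a summand of a local system, so it has a section. By \eqref{eq:euler} it factors through $\Sigma^8\MString_\tau\to\Sigma^8\TMF_\tau$, and this map therefore has a section too.
\end{proof}

Taking colimits or limits, we see that for every space $Y$ and every twist $Y\to K(\Z,4)$, twisted $\TMF$-homology and cohomology are natural summands of $K(2)$-local twisted string bordism and cobordism. Also, $e(\Delta)$ is pulled back from $B\String(8)$, so the Euler class of the universal string bundle of rank $8$ is split surjective as well.

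\begin{proof}[Proof of Theorem \ref{thm:bordism}]
In terms of the stable normal bundle $V$, the structure defining $\MString^7$ is a $\Spin(7)$-bundle together with a nullhomotopy of $\lambda(V)+\lambda(\Delta)$. Hence
\[
\MString^7=\operatorname*{colim}_{V\in B\Spin}\;S^V\wedge X(-\lambda(V))_+ .
\]
For each integer $n$, adding $nV$ gives an equivalence $S^{nV}\wedge\MString\simeq\MString_{n\lambda(V)}$ that is natural in $V$, and likewise for $\TMF$. Pull back $\Psi_\tau$ along $\tau=-\lambda(V)$, smash with $S^V$, and take the colimit. By Lemma \ref{lem:bo}, the last three summands of \eqref{eq:Psi} give the right-hand side of the theorem.

It remains to show that the first summand contributes nothing. Its colimit is the Thom spectrum of $V$ over the fiber of $2\lambda(V)+2\lambda(\Delta)$ on $B\Spin\times B\Spin(7)$. The change of variable $V\mapsto V+\Delta-8$ identifies this with $R\wedge B\Spin(7)^{8-\Delta}$, where $R$ is the Thom ring spectrum of the fiber of $p_1\colon B\Spin\to K(\Z,4)$.

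Since $p_1=2\lambda$ vanishes mod $2$, the mod $2$ fundamental class of $K(\Z,3)$ extends over that fiber. By the Leray--Hirsch theorem, $H^*(\MSpin;\F_2)$ injects into $H^*(R;\F_2)$. The operation $Q_2$ is nonzero on the Thom class of $\MSpin$, as we saw for $\Delta$, and so it is nonzero on the Thom class of $R$. The unit of $K(2)_*R$ is therefore hit by the Atiyah--Hirzebruch differential $d_7$, and the ring $K(2)_*R$ is zero.
\end{proof}

\end{document}
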